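\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\Delta_n}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\stably}{\stackrel{\mathcal L-s}{\Longrightarrow}}
\newcommand{\ucp}{\stackrel{u.c.p.}{\longrightarrow}}

\title[Realised covariation of SPDEs]{A short proof and a correction of the
central limit theorem for realised covariation of SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
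\keywords{Central limit theorem, stable convergence, realised covariation,
SPDE, $C_0$-semigroups, Hilbert--Schmidt operators}

\begin{document}

\begin{abstract}
We give a short proof of the stable central limit theorem of Benth, Schroers
and Veraart for the semigroup-adjusted realised covariation ($SARCV$). After
removal of its bias, the normalised error is a quadratic function of the
coefficients that is bounded uniformly in the sampling frequency. It is
therefore enough to treat step coefficients, for which Donsker's theorem
applies. The Hilbert--Schmidt version of the theorem is false as originally
stated, and we give a counterexample with constant volatility. We prove it
under a necessary and sufficient condition, which is met when the
$O(t^{1/2})$ in the original regularity assumption is replaced by
$o(t^{1/2})$. Under the original assumption, convergence holds after applying
any compact operator. The limit theorem for regular functionals and the
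consistency of the variance estimator are obtained in full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integrated volatility is the basic second-order characteristic of the noise in
a stochastic evolution equation, and inference on it requires a distribution
theory for its estimator. Let $Y$ be a mild solution of the stochastic partial
differential equation (SPDE)
$dY_t=(\cA Y_t+\alpha_t)dt+\sigma_tdW_t$ in a separable Hilbert space $H$, that
is,
\begin{equation}\label{mild}
Y_t=\cS(t)Y_0+\int_0^t\cS(t-s)\alpha_s\,ds+\int_0^t\cS(t-s)\sigma_s\,dW_s,
\qquad t\in[0,T],
\end{equation}
where $\cS$ is the strongly continuous semigroup generated by $\cA$. Put
$\Sigma_s=\sigma_s\sigma_s^*$ and $\D=1/n$. The \emph{semigroup-adjusted
realised covariation}
\[
SARCV^n_t=\sum_{i\le t/\D}(\tilde\Delta^n_iY)^{\otimes2},\qquad
\tilde\Delta_i^nY=Y_{i\D}-\cS(\D)Y_{(i-1)\D},
\]
estimates $\int_0^t\Sigma_sds$ consistently \cite{BSV22}. The main theorem of
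Benth, Schroers and Veraart \cite[Theorem 3.5]{BSV}\footnote{All statements
about \cite{BSV}, and all numbering, refer to its arXiv version.} asserts that
\[
X^n_t=\D^{-1/2}\Big(SARCV_t^n-\int_0^t\Sigma_s\,ds\Big)
\]
converges stably in law, in the Hilbert--Schmidt norm, to a mixed Gaussian
process $Z$. Its hypotheses are an integrability condition and an integrated
form of the bound $\|(I-\cS(t))\sigma_s\|_\op=O(t^{1/2})$. They are
Assumptions \ref{A1} and \ref{A2} below.

The aim of this article is a short proof of this central limit theorem. The
statement must first be amended, because \emph{under these two hypotheses alone
it is false} (Proposition \ref{counter}). We show that $X^n-R^n$ converges to
$Z$ under Assumption \ref{A1}, where $R^n$ is an explicit bias, and that $X^n$
converges if and only if $R^n$ vanishes. Our proof thus gives the conclusion of
\cite[Theorem 3.5]{BSV} in every case in which that conclusion is true. It also
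gives, with no added hypothesis, the theorem for functionals
\cite[Theorem 3.2]{BSV} and its feasible version \cite[Corollary 3.14]{BSV}.

In finite dimensions the limit theory of realised covariation is classical; see
\cite{BNS,JP98,JP12}. Stable limits for discretisation errors of It\^o integrals
go back to Rootz\'en \cite{Rootzen}. For SPDEs, Schroers \cite{Sch1,Sch2} has
extended the theory of \cite{BSV} to truncated estimators in the presence of
jumps, and Kloster and Benth \cite{KB} study a long-span regime. We know of no
shorter proof than that of \cite{BSV}, and of no earlier correction.

The argument in \cite{BSV} establishes tightness in time and in space, reduces
coordinates of $Y$ to semimartingales by a stochastic Fubini argument, and then
invokes the finite-dimensional stable limit theorem
\cite[Theorem 5.4.2]{JP12}. We replace these steps by one bilinear estimate and
Donsker's theorem. Several ingredients are borrowed. The separation of the bias,
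the statement of Theorem \ref{main} (an auxiliary result in
\cite[Section 5.2]{BSV}), the testing of the bias against vectors in the domain
of the generator, and the variance estimator all come from \cite{BSV}. Freezing
the volatility on blocks is a standard device \cite{JP12}. So are the mixing
form of Donsker's theorem \cite{AE,HL} and the passage from a dense set by a
uniform approximation \cite[Theorem 3.2]{Bill}. Our contribution to the proof is
to carry out this approximation in the space of coefficients, where it removes
the semigroup, the infinite dimension and the time dependence at once.

Section \ref{sec:example} contains the counterexample and Section
\ref{sec:limit} the limit theorems. Section \ref{sec:outline} outlines the
proofs, and Section \ref{sec:conclusion} concludes. Complete proofs are given in
the appendices. They use no result from \cite{BSV}.

\subsection*{Preliminaries and notation}
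All Hilbert spaces are real and separable. We write $\|\cdot\|$ for any Hilbert
norm, which for operators means the Hilbert--Schmidt norm, and $\|\cdot\|_\op$
for the operator norm. Let $\cH=L_{\rm HS}(H,H)$ and
$\cH^4=L_{\rm HS}(\cH,\cH)$. We put $h\otimes g=\langle h,\cdot\rangle g$ and
$h^{\otimes2}=h\otimes h$, so that
$\langle B,h\otimes g\rangle=\langle Bh,g\rangle$. For a path $\xi$ let
$\|\xi\|_\infty=\sup_{t\le T}\|\xi_t\|$. Then $\xi^n\ucp\xi$ means that
$\|\xi^n-\xi\|_\infty\to0$ in probability.

The sampling cells are $J_i=((i-1)\D,i\D]$, and $r_n(s)=\lceil s/\D\rceil\D-s$
is the time remaining in the cell of $s$. By \eqref{mild} and the semigroup
property,
\begin{equation}\label{incr}
\tilde\Delta_i^nY=\int_{J_i}\cS(r_n(s))\alpha_s\,ds
+\int_{J_i}\cS(r_n(s))\sigma_s\,dW_s .
\end{equation}

For processes in a Skorokhod space $\mathcal D([0,T],E)$, stable convergence
$\xi^n\stably\xi$ means that $\E[Vf(\xi^n)]\to\tilde\E[Vf(\xi)]$ for all bounded
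$\cF$-measurable $V$ and all bounded continuous $f$. Here $\xi$ lives on an
extension of the probability space, with expectation $\tilde\E$. By the
portmanteau theorem it suffices to consider $f$ that are Lipschitz for the
Skorokhod metric, which is dominated by the uniform distance. Stable convergence
is preserved by maps that are almost surely continuous at the limit and by
adding terms that tend to $0$ u.c.p. It also holds jointly with any sequence
that converges in probability \cite[Chapter 3]{HL}.

Besides the It\^o isometry and Doob's inequality, we use the
Burkholder--Davis--Gundy inequality \cite[Chapter 4]{DPZ} in the form
\begin{equation}\label{BDG}
\E\Big\|\int_J\phi_s\,dW_s\Big\|^4\le C\,\E\Big(\int_J\|\phi_s\|^2ds\Big)^2 .
\end{equation}
We also use Donsker's theorem \cite{Bill,EK}: if $\zeta_i$ are i.i.d., centred
and square-integrable in $\mathbb R^p$, then $\D^{1/2}\sum_{i\le t/\D}\zeta_i$
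converges in law, as a process, to a Brownian motion with the covariance of
$\zeta_1$.

\section{A motivating example: constant forward rate volatility}
\label{sec:example}

We work in the term structure setting of \cite[Section 2]{BSV}. Let
$H=L^2(0,1)$, $T=1$ and $\cS(t)h(z)=h(z+t)1_{\{z+t\le1\}}$. Let $W$ be a scalar
Brownian motion, and take $Y_0=0$, $\alpha=0$ and $\sigma_su=u\one$ for
$u\in\mathbb R$, where $\one$ is the constant function $1$. The mild solution is
$Y_t(z)=W_t-W_{(t+z-1)^+}$. Since $\cS(t)\one=1_{(0,1-t)}$, we have
$\|(I-\cS(t))\sigma_s\|_\op^2=t$. Hence Assumption \ref{A1} and both
alternatives of Assumption \ref{A2} hold.

\begin{proposition}\label{counter}
In this model $(X_1^n)_{n\ge1}$ is not tight in $\cH$. In particular, $X^n$ does
not converge in law in $\mathcal D([0,1],\cH)$.
\end{proposition}

\begin{proof}
Let $g_n=\D^{-1/2}1_{(1-\D,1)}$. For $0\le r\le\D$ we have
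$\langle\cS(r)\one,\one\rangle=1-r$ and
$\langle\cS(r)\one,g_n\rangle=\D^{1/2}(1-r/\D)$. As $\Sigma_s=\one\otimes\one$,
equation \eqref{incr} gives
\[
\langle X_1^n,\one\otimes g_n\rangle
=\sum_{i=1}^n\Big(\int_{J_i}(1-r_n(s))\,dW_s\Big)
\Big(\int_{J_i}\Big(1-\frac{r_n(s)}{\D}\Big)dW_s\Big)-1 .
\]
The summands are independent, with mean $\D(\frac12-\frac{\D}6)$ and variance at
most $3\D^2$. So the left side tends to $-\frac12$ in $L^2$. On the other hand,
the unit vectors $\one\otimes g_n$ tend weakly to $0$ in $\cH$, and therefore
$\langle\,\cdot\,,\one\otimes g_n\rangle\to0$ uniformly on compact sets.
Tightness would force the left side to tend to $0$ in probability.
\end{proof}

\begin{remark}[Where the original argument fails]
The proof of \cite[Theorem 3.5]{BSV}, in Appendix D there, uses the projection
$P_N$ onto the closed span of the $e_k\otimes e_l$ with $k,l\ge N$. It then
expands $I-P_N$ as a finite sum over $k,l<N$. This omits the terms in which
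exactly one index is below $N$. Those terms carry the bias above, since $\one$
is fixed while $g_n$ tends weakly to $0$. The example also contradicts
\cite[Corollary 3.15]{BSV}. It satisfies the regularity hypothesis of
\cite[Theorem 3.9]{Sch1} as well, but we do not study truncated estimators here.
\end{remark}

\section{Limit theorems for the $SARCV$}\label{sec:limit}

Let $(\Omega,\cF,(\cF_t),\PP)$ be a filtered probability space carrying a
cylindrical Wiener process $W$ on a Hilbert space $U$ with orthonormal basis
$(u_j)$. Let $Y$ be given by \eqref{mild}, with predictable coefficients
$\alpha$ in $H$ and $\sigma$ in $L_{\rm HS}(U,H)$. (An adapted measurable drift
agrees $\PP\otimes ds$-a.e.\ with a predictable one.)

\subsection{Infeasible central limit theorems}

\begin{assumption}\label{A1}
Almost surely, $\int_0^T(\|\alpha_s\|^2+\|\sigma_s\|^4)\,ds<\infty$.
\end{assumption}

To construct the limit, take independent standard Brownian motions $\beta^{jk}$
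on a second probability space and pass to the product space, which is a very
good filtered extension in the sense of \cite{JP12}. Put
\[
G^{jk}=\frac{\beta^{jk}+\beta^{kj}}{\sqrt2},\qquad
Z_t=\sum_{j,k}\int_0^t\sigma_su_j\otimes\sigma_su_k\,dG_s^{jk}.
\]
Since $\sum_{j,k}\|\sigma_su_j\otimes\sigma_su_k\|^2=\|\sigma_s\|^4$, this is a
continuous $\cH$-valued process. Given $\cF$ it is a Wiener integral, hence
centred Gaussian with independent increments. The coefficient of $d\beta^{jk}$
in $\langle Z,B\rangle$ is
$2^{-1/2}\langle\sigma^*(B+B^*)\sigma u_j,u_k\rangle$. The conditional variance
of $\langle Z_t,B\rangle$ is therefore
\begin{equation}\label{Gamma}
\frac12\int_0^t\|\sigma_s^*(B+B^*)\sigma_s\|^2ds=\langle\Gamma_tB,B\rangle,
\qquad \Gamma_tB:=\int_0^t\Sigma_s(B+B^*)\Sigma_s\,ds .
\end{equation}
Thus $Z$ is the process denoted by $\mathcal N(0,\Gamma_t)$ in \cite{BSV}.
Define the normalised bias by
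\[
R_t^n=\D^{-1/2}\int_0^t\big(\cS(r_n(s))\Sigma_s\cS(r_n(s))^*-\Sigma_s\big)\,ds .
\]

\begin{theorem}\label{main}
Under Assumption \ref{A1}, $X^n-R^n\stably Z$ in $\mathcal D([0,T],\cH)$.
\end{theorem}

Spatial regularity is needed only to control $R^n$. It may be imposed on the
test functionals, through the Favard space
\[
F^{\cS^*}_{1/2}=\Big\{h\in H:\ \sup_{0<t\le1}t^{-1/2}\|(I-\cS(t)^*)h\|<\infty\Big\},
\]
or on the volatility, through
$v_s(t)=t^{-1}\|(I-\cS(t))\sigma_s\|_\op^2$. The first assumption below is
Assumption 2 of \cite{BSV}, and the second is its little-$o$ version.

\begin{assumption}\label{A2}
Either {\rm(i)} $\int_0^T\sup_{0<t\le T}\E[v_s(t)]\,ds<\infty$, or
{\rm(ii)} $\int_0^T\sup_{0<t\le T}v_s(t)\,ds<\infty$ almost surely.
\end{assumption}

\begin{assumption}\label{A3}
Either Assumption \ref{A2}{\rm(i)} holds and $\lim_{t\downarrow0}\E[v_s(t)]=0$
for a.e.\ $s$, or Assumption \ref{A2}{\rm(ii)} holds and
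$\lim_{t\downarrow0}v_s(t)=0$ holds $\PP\otimes ds$-a.e.
\end{assumption}

\begin{theorem}\label{clt}
Let Assumption \ref{A1} hold.
\begin{itemize}
\item[(a)] If $B$ is a finite linear combination of operators $h\otimes g$ with
$h,g\in F_{1/2}^{\cS^*}$, then $\langle X^n,B\rangle\stably\langle Z,B\rangle$.
\item[(b)] Under Assumption \ref{A2}, $KX^n\stably KZ$ for every compact linear
map $K$ from $\cH$ to a Hilbert space. In particular,
$\langle X^n,B\rangle\stably\langle Z,B\rangle$ for every $B\in\cH$.
\item[(c)] $X^n\stably Z$ in $\mathcal D([0,T],\cH)$ if and only if $R^n\ucp0$.
This is the case under Assumption \ref{A3}.
\end{itemize}
\end{theorem}

Part (a) is \cite[Theorem 3.2]{BSV}, and part (c) is the corrected form of
\cite[Theorem 3.5]{BSV}. By Proposition \ref{counter}, the map $K$ in (b) cannot
be replaced by the identity.

\begin{remark}
Assumption \ref{A3} holds if $\cS\equiv I$, and also if Assumption \ref{A2}
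holds with $t^{-1}$ in $v_s(t)$ replaced by $t^{-1-\epsilon}$ for some
$\epsilon>0$. It further covers the borderline case of the heat equation treated
in \cite{BSV}. There $\cS(t)e_j=e^{-\lambda_jt}e_j$ for an orthonormal basis
$(e_j)$, and $\sigma$ is constant with
$\sum_j\lambda_j\|\sigma^*e_j\|^2<\infty$. Then
$v_s(t)\le\sum_jt^{-1}(1-e^{-\lambda_jt})^2\|\sigma^*e_j\|^2$, which is bounded
and tends to $0$ by dominated convergence.
\end{remark}

\subsection{Feasible central limit theorems}
The estimator of $\Gamma$ proposed in \cite{BSV} is
\begin{equation}\label{Gammahat}
\hat\Gamma_t^n=\D^{-1}\Big(\sum_{i\le t/\D}q_i\otimes q_i
-\sum_{i+1\le t/\D}q_i\otimes q_{i+1}\Big),
\qquad q_i=(\tilde\Delta_i^nY)^{\otimes2}.
\end{equation}
Its consistency is stated there for locally bounded $\alpha$ and c\`adl\`ag
$\sigma$. Our argument needs neither condition.

\begin{theorem}\label{lln}
Under Assumption \ref{A1}, $\hat\Gamma^n\ucp\Gamma$ in $\cH^4$.
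\end{theorem}

\begin{corollary}\label{feasible}
Each convergence in Theorems \ref{main} and \ref{clt} holds jointly with
$\hat\Gamma^n\to\Gamma$. For $B$ as in Theorem \ref{clt}{\rm(a)} or {\rm(b)},
and conditionally on the event $\{\langle\Gamma_tB,B\rangle>0\}$,
\[
\langle X_t^n,B\rangle\big/\langle\hat\Gamma_t^nB,B\rangle^{1/2}
\stackrel{d}{\longrightarrow}\mathcal N(0,1).
\]
\end{corollary}

\begin{proof}
The joint stable convergence follows from Theorem \ref{lln}, as all limits have
continuous paths. By \eqref{Gamma}, the limit of the ratio is standard normal
given $\cF$ on the stated event.
\end{proof}

\section{Outline of the proofs}\label{sec:outline}

By \eqref{incr}, $SARCV^n$ is the ordinary realised covariation of a
semimartingale with coefficients $x_n=(\cS(r_n)\alpha,\cS(r_n)\sigma)$. Let
$Z^n(x)$ denote the normalised error of the ordinary realised covariation for a
pair of coefficients $x$. Then $X^n-R^n=Z^n(x_n)$, and Theorem \ref{main} takes
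three steps.
\begin{itemize}
\item[(1)] The map $x\mapsto Z^n(x)$ is quadratic and is bounded uniformly in
$n$ (Lemma \ref{bound}).
\item[(2)] If $x$ is a step process of finite rank, then $Z^n(x)$ is
asymptotically a linear image of a finite-dimensional random walk (Lemma
\ref{simple}).
\item[(3)] Such processes are dense, and $x_n\to(\alpha,\sigma)$ by strong
continuity of $\cS$.
\end{itemize}
Step (3) needs no rate of convergence, which is why no regularity of $\sigma$
enters. Theorem \ref{clt} then only requires estimates of the Lebesgue integral
$R^n$. Theorem \ref{lln} follows from the same three steps, with a quartic map
and the law of large numbers.

\section{Conclusion}\label{sec:conclusion}

Under Assumption \ref{A1}, the fluctuations of the $SARCV$ are always
asymptotically mixed Gaussian in the Hilbert--Schmidt norm, and their covariance
can be estimated. The semigroup affects the limit theory only through the bias.
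If $\|(I-\cS(t))\sigma\|_\op$ is $o(t^{1/2})$, the normalised bias vanishes in
norm. If it is only $O(t^{1/2})$, the normalised bias vanishes weakly but may
persist in norm. We have not revisited the results of \cite{BSV} on general
multipower variations, the unadjusted covariation or sampling in space.

\appendix

\section{Technical tools}

\subsection{A bilinear estimate}
Let $\X$ be the space of pairs $x=(a,\phi)$ of predictable processes, with
values in $H$ and $L_{\rm HS}(U,H)$, for which the norm
\[
\|x\|_\X=\Big(\E\Big[\Big(\int_0^T\|a_s\|^2ds\Big)^2
+\int_0^T\|\phi_s\|^4ds\Big]\Big)^{1/4}
\]
is finite. Write $\delta_ix=\int_{J_i}a_s\,ds+\int_{J_i}\phi_s\,dW_s$. For
$x=(a,\phi)$ and $y=(b,\psi)$ define the bilinear maps
\begin{align*}
Z_t^n(x,y)&=\D^{-1/2}\Big(\sum_{i\le t/\D}\delta_ix\otimes\delta_iy
-\int_0^t\psi_s\phi_s^*\,ds\Big),\\
Z_t(x,y)&=\sum_{j,k}\int_0^t\phi_su_j\otimes\psi_su_k\,dG_s^{jk},
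\end{align*}
and put $Z^n(x)=Z^n(x,x)$ and $Z(x)=Z(x,x)$. Below, $C$ denotes constants that
depend only on $T$.

\begin{lemma}\label{bound}
For all $x,y\in\X$ and all $n$,
\[
\E\|Z^n(x)-Z^n(y)\|_\infty+\tilde\E\|Z(x)-Z(y)\|_\infty
\le C(\|x\|_\X+\|y\|_\X)\|x-y\|_\X .
\]
\end{lemma}

\begin{proof}
We have $Z^n(x)-Z^n(y)=Z^n(x-y,x)+Z^n(y,x-y)$, and likewise for $Z$. By
bilinearity it thus suffices to bound $\E\|Z^n(x,y)\|_\infty$ and
$\tilde\E\|Z(x,y)\|_\infty$ by $C$ when $\|x\|_\X=\|y\|_\X=1$.

Split $\delta_ix=A_i+M_i$ and $\delta_iy=A_i'+M_i'$ into Lebesgue and It\^o
integrals. The Cauchy--Schwarz inequality, the It\^o isometry and \eqref{BDG}
give, with sums over $i\le T/\D$,
\begin{equation}\label{moments}
\E\sum_i\|A_i\|^2\le\D,\qquad \E\sum_i\|M_i\|^2\le\sqrt T,\qquad
\E\sum_i\|M_i\|^4\le C\D ,
\end{equation}
and the same for $A_i'$ and $M_i'$. We bound the three parts of $Z^n(x,y)$.

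By Cauchy--Schwarz and \eqref{moments}, the products containing $A_i$ or $A_i'$
contribute at most $\D^{1/2}+2T^{1/4}$ to $\E\|Z^n(x,y)\|_\infty$.

The integral over the incomplete cell $(\lfloor t/\D\rfloor\D,t]$ contributes at
most $\E(\int_0^T\|\phi_s\|^2\|\psi_s\|^2ds)^{1/2}\le1$, again by
Cauchy--Schwarz.

What remains is $\D^{-1/2}\sum_{i\le t/\D}D_i$, where
$D_i=M_i\otimes M_i'-\int_{J_i}\psi_s\phi_s^*ds$. By the conditional It\^o
isometry the $D_i$ are martingale differences in $\cH$. Moreover,
\[
\|D_i\|^2\le\|M_i\|^4+\|M_i'\|^4+2\D\int_{J_i}\|\phi_s\|^2\|\psi_s\|^2ds .
\]
Doob's inequality, orthogonality and \eqref{moments} now yield
\[
\E\max_k\Big\|\sum_{i\le k}D_i\Big\|^2\le4\sum_i\E\|D_i\|^2\le C\D .
\]

Finally, $\sqrt2\,Z(x,y)$ is a sum of two It\^o integrals, with respect to
$(\beta^{jk})$ and $(\beta^{kj})$, and
$\sum_{j,k}\|\phi_su_j\otimes\psi_su_k\|^2=\|\phi_s\|^2\|\psi_s\|^2$. The It\^o
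isometry and Doob's inequality give $\tilde\E\|Z(x,y)\|_\infty\le C$.
\end{proof}

\subsection{Simple coefficients}
Call $x\in\X$ \emph{simple} if there are $d\in\mathbb N$ and
$0=s_0<\dots<s_m=T$ with the following property. On each $(s_{l-1},s_l]$, the
process $x$ equals an $\cF_{s_{l-1}}$-measurable pair $(a_l,\phi_l)$ that takes
finitely many values and satisfies $\phi_lu_j=0$ for $j>d$.

Simple pairs are dense in $\X$. Indeed, bounded pairs are dense by dominated
convergence, and $\|\cdot\|_\X$ is dominated by a multiple of the norm of
$L^4(\PP\otimes ds)$. Simple pairs are dense among predictable pairs in that
norm, because the rectangles $F\times(s,t]$ with $F\in\cF_s$ generate the
predictable $\sigma$-field on $\Omega\times(0,T]$.

Given $d$, identify $\operatorname{span}(u_1,\dots,u_d)$ with $\mathbb R^d$. Let
$w$ be the Brownian motion formed by the first $d$ coordinates of $W$, and put
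\[
\xi_i=\D^{-1/2}(w_{i\D}-w_{(i-1)\D}),\qquad
G_t^n=\D^{1/2}\sum_{i\le t/\D}(\xi_i^{\otimes2}-I_d),\qquad
G=(G^{jk})_{j,k\le d}.
\]

\begin{lemma}\label{simple}
If $x$ is simple, then $Z^n(x)\stably Z(x)$.
\end{lemma}

\begin{proof}
We first show that $G^n\stably G$. The vectors $(\xi_i,\xi_i^{\otimes2}-I_d)$
are i.i.d.\ and centred, and their law does not depend on $n$. Their two
components are uncorrelated, since odd Gaussian moments vanish. The second
component has the covariance of $G_1$: its entries on and above the diagonal are
uncorrelated, with variances $2$ and $1$ respectively. By Donsker's theorem and
the uniform continuity of $w$, the pair $(w,G^n)$ converges in law to $(w,G)$,
whose components are independent. Hence, for bounded continuous $f$,
\[
\E[Vf(G^n)]\to\E[V]\,\tilde\E[f(G)]=\tilde\E[Vf(G)]
\]
whenever $V$ is a bounded continuous function of $w$. By density in $L^1$ this
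extends to all bounded measurable functions of $w$. Since $G^n$ is a function of
$w$, conditioning on $w$ extends it to all bounded $\cF$-measurable $V$.

For a matrix-valued path $g$ put
$\Psi(g)_t=\sum_l\phi_l(g_{t\wedge s_l}-g_{t\wedge s_{l-1}})\phi_l^*$, so that
$Z(x)=\Psi(G)$. On each set of a finite measurable partition of $\Omega$, the map
$\Psi$ is deterministic, and it is continuous at continuous paths. Therefore
$\Psi(G^n)\stably Z(x)$.

It remains to compare $Z^n(x)$ with $\Psi(G^n)$. If $J_i\subset(s_{l-1},s_l]$,
then $\delta_ix=\D a_l+\D^{1/2}\phi_l\xi_i$, and this cell contributes
\[
\D^{1/2}\phi_l(\xi_i^{\otimes2}-I_d)\phi_l^*
+\D(a_l\otimes\phi_l\xi_i+\phi_l\xi_i\otimes a_l)+\D^{3/2}a_l^{\otimes2}
\]
to $Z^n(x)$. The first term is the contribution of the cell to $\Psi(G^n)$.
Sums of $\D^{1/2}\xi_i$ over consecutive $i$ are increments of $w$, so the other
two terms add up to $O(\D^{1/2}(1+\|w\|_\infty))$, uniformly in $t$. At most $m$
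cells lie in none of the intervals $(s_{l-1},s_l]$, and each of them contributes
$O(\D^{1/2})$ in $L^1$ to either process. The incomplete cell contributes
$O(\D^{1/2})$ uniformly in $t$. Thus $\E\|Z^n(x)-\Psi(G^n)\|_\infty\to0$.
\end{proof}

\section{Proof of the central limit theorems}

Put $\kappa=\sup_{0\le r\le1}\|\cS(r)\|_\op$, which is finite.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=(\alpha,\sigma)$ and $x_n=(\cS(r_n)\alpha,\cS(r_n)\sigma)$. Then
$Z=Z(x)$, and $X^n-R^n=Z^n(x_n)$ by \eqref{incr}.

We may assume that $x\in\X$. To see this, set $x$ equal to $0$ after the first
time at which $\int_0^t(\|\alpha_s\|^2+\|\sigma_s\|^4)ds$ reaches a level $L$.
The new pair lies in $\X$. The processes $Z^n(x_n)$ and $Z(x)$ are unchanged on
the event that $L$ is not reached. This event does not depend on $n$, and its
probability tends to $1$ as $L\to\infty$.

As $r\downarrow0$ we have $\cS(r)\alpha_s\to\alpha_s$, and also
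$\|(\cS(r)-I)\sigma_s\|^2=\sum_j\|(\cS(r)-I)\sigma_su_j\|^2\to0$ by dominated
convergence. Since $\|\cS(r_n)\|_\op\le\kappa$, dominated convergence gives
$\|x_n-x\|_\X\to0$.

Let $|V|\le1$, let $f$ be bounded and $1$-Lipschitz, and let $y$ be simple. Then
\begin{align*}
\big|\E[Vf(Z^n(x_n))]-\tilde\E[Vf(Z(x))]\big|
&\le\E\|Z^n(x_n)-Z^n(y)\|_\infty+\tilde\E\|Z(y)-Z(x)\|_\infty\\
&\quad+\big|\E[Vf(Z^n(y))]-\tilde\E[Vf(Z(y))]\big| .
\end{align*}
By Lemmas \ref{bound} and \ref{simple}, the upper limit of the right side is at
most $C(\|x\|_\X+\|y\|_\X)\|x-y\|_\X$. Letting $y\to x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
By Theorem \ref{main}, each asserted convergence follows once the corresponding
image of $R^n$ tends to $0$ u.c.p.

(a) Let $h,g\in F_{1/2}^{\cS^*}$. Put
$h_n(s)=\D^{-1/2}(\cS(r_n(s))^*-I)h$, and define $g_n(s)$ in the same way. Then
\[
\langle R_t^n,h\otimes g\rangle=\int_0^t\Big(
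\langle\sigma_s^*h_n(s),\sigma_s^*\cS(r_n(s))^*g\rangle
+\langle\sigma_s^*h,\sigma_s^*g_n(s)\rangle\Big)ds .
\]
The vectors $h_n(s)$ are bounded uniformly in $n$ and $s$. For $e$ in the dense
set $D(\cA)$ we have
$|\langle h_n(s),e\rangle|\le\kappa\D^{1/2}\|h\|\|\cA e\|$. Hence $h_n(s)\to0$
weakly, and $\sigma_s^*h_n(s)\to0$ in norm because $\sigma_s^*$ is compact. The
same holds for $g_n(s)$. The integrand is bounded by a multiple of
$\|\sigma_s\|^2$, so dominated convergence gives
$\|\langle R^n,h\otimes g\rangle\|_\infty\to0$ almost surely. This proves (a).

We record a consequence. The adjoint semigroup is strongly continuous with
generator $\cA^*$ \cite{EN}, so $H$ has an orthonormal basis $(e_j)$ in
$D(\cA^*)\subset F_{1/2}^{\cS^*}$. Let $Q_N$ be the orthogonal projection of
$\cH$ onto the span of the $e_j\otimes e_k$ with $j,k\le N$. Then $Q_N\to I$
strongly, and
\begin{equation}\label{weak}
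\|Q_NR^n\|_\infty\to0\quad\text{almost surely as $n\to\infty$, for each $N$.}
\end{equation}

(b) Write $S=\cS(r_n(s))$. From
$S\Sigma_sS^*-\Sigma_s=(S-I)\sigma_s\sigma_s^*S^*+\sigma_s((S-I)\sigma_s)^*$,
the bound $r_n(s)\le\D$ and Cauchy--Schwarz, we obtain
\begin{equation}\label{biasbound}
\|R^n\|_\infty\le(1+\kappa)\Big(\int_0^Tv_s(r_n(s))\,ds\Big)^{1/2}
\Big(\int_0^T\|\sigma_s\|^2ds\Big)^{1/2}.
\end{equation}
For $\D\le T$, the first integral is bounded in $L^1$ under Assumption
\ref{A2}(i), and almost surely bounded under Assumption \ref{A2}(ii). So
$\|R^n\|_\infty$ is bounded in probability. Now
\[
\|KR^n\|_\infty\le\|K\|_\op\|Q_NR^n\|_\infty+\|K(I-Q_N)\|_\op\|R^n\|_\infty ,
\]
and $\|K(I-Q_N)\|_\op\to0$ because $K$ is compact. With \eqref{weak} this gives
$KR^n\ucp0$.

(c) If $R^n\ucp0$, then $X^n\stably Z$ by Theorem \ref{main}. Under Assumption
\ref{A3}, the first integral in \eqref{biasbound} tends to $0$ by dominated
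convergence, either in $L^1$ or almost surely. Hence $R^n\ucp0$ in that case.

Conversely, suppose that $X^n$ converges in law. Then both $X^n$ and $X^n-R^n$
are tight in $\mathcal D([0,T],\cH)$. The paths in a compact subset of this
space take their values in a common compact subset of $\cH$
\cite[Section 3.6]{EK}. Given $\epsilon>0$, there is therefore a compact
$\mathcal C\subset\cH$ such that, for every $n$, the path of $R^n$ stays in
$\mathcal C$ with probability at least $1-\epsilon$. Choose $N$ with
$\|(I-Q_N)B\|\le\epsilon$ for all $B\in\mathcal C$. By \eqref{weak},
$\limsup_n\PP(\|R^n\|_\infty>2\epsilon)\le\epsilon$. Thus $R^n\ucp0$.
\end{proof}

\section{Proof of the law of large numbers}

\begin{proof}[Proof of Theorem \ref{lln}]
For $x=(a,\phi)\in\X$, define $\hat\Gamma^n(x)$ by \eqref{Gammahat} with
$q_i=(\delta_ix)^{\otimes2}$, and define $\Gamma(x)$ by \eqref{Gamma} with
$\phi\phi^*$ in place of $\Sigma$. Both are diagonals of $4$-linear maps. If
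$\|x\|_\X=1$, then $\E\sum_i\|A_i\|^4\le\E(\sum_i\|A_i\|^2)^2\le\D^2$, so
\eqref{moments} gives $\E\sum_i\|\delta_ix\|^4\le C\D$. Also, for $P,Q\in\cH$,
the map $B\mapsto PBQ$ has Hilbert--Schmidt norm $\|P\|\|Q\|$. By H\"older's
inequality both $4$-linear maps are therefore bounded, uniformly in $n$, and
\[
\E\|\hat\Gamma^n(x)-\hat\Gamma^n(y)\|_\infty+\E\|\Gamma(x)-\Gamma(y)\|_\infty
\le C(\|x\|_\X+\|y\|_\X)^3\|x-y\|_\X .
\]
We have $\hat\Gamma^n=\hat\Gamma^n(x_n)$, with $x_n$ as in the proof of Theorem
\ref{main}. By the localisation and approximation used there, it suffices to
show that $\hat\Gamma^n(x)\ucp\Gamma(x)$ for simple $x$.

Let $x$ be simple. Since $w$ is almost surely $\frac13$-H\"older continuous,
$\D^{-1}\max_i\|q_i\|^2\to0$ almost surely. We may therefore discard a bounded
number of summands for each $t$, and keep only the indices $i$ with
$J_i\cup J_{i+1}\subset(s_{l-1},s_l]$ for some $l$. For these, putting
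$\eta_k=(\phi_l\xi_k)^{\otimes2}$, we have
\[
\D^{-1}q_i\otimes(q_i-q_{i+1})=\D\,\eta_i\otimes(\eta_i-\eta_{i+1})+O(\D^{3/2})
\quad\text{in }L^1 .
\]
Fix one of the finitely many values of $\phi_l$. The sequence
$\eta_i\otimes(\eta_i-\eta_{i+1})$ is then finite-dimensional, stationary and
$1$-dependent, and its law does not depend on $n$. Its mean is the covariance
operator of $\eta_1$. This equals the covariance operator of
$\phi_lG_1\phi_l^*$, which by \eqref{Gamma} is
$\Lambda_l\colon B\mapsto\phi_l\phi_l^*(B+B^*)\phi_l\phi_l^*$. The strong law of
large numbers, applied separately to even and odd $i$, shows that
$\D\sum_{i\le t/\D}\eta_i\otimes(\eta_i-\eta_{i+1})\ucp t\Lambda_l$. Taking
increments over the intervals $(s_{l-1},s_l]$ and summing over $l$ gives
\[
\hat\Gamma_t^n(x)\ucp\sum_l(t\wedge s_l-t\wedge s_{l-1})\Lambda_l=\Gamma_t(x).
\qedhere
\]
\end{proof}

\end{document}
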